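# Robbins' constant exceeds 9/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbins' problem asks for the least expected rank obtainable by stopping a sequence of $n$ independent uniform observations. Its limiting value $v$ was known to lie between $1.908$ and $2.32614$, the lower bound dating from 1993. We prove that $v\ge 2.2507$. The proof uses an explicit self-similar subsolution of the optimality equation. Its numerical steps can be checked with a pocket calculator.

## 1. Introduction

Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$, and let $R_k=\#\{j\le n:U_j\le U_k\}$. Put
$$v_n=\min_\nu \mathbb E R_\nu ,$$
where $\nu$ ranges over stopping times with values in $\{1,\dots,n\}$. Robbins' problem, posed in 1990, is to find $v=\lim v_n$. Its difficulty is that the optimal rule depends on the entire history. See [3, 4] for surveys.

**Previous results.**

- Bruss and Ferguson [5] proved that $v_n$ is nondecreasing and at most $7/3$. By computing truncated problems they obtained $v\ge1.908$.
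- Assaf and Samuel-Cahn [1] gave an analytic lower bound of $1.85$, and memoryless rules with value about $2.327$.
- Gnedin [7] proved that memoryless rules are not asymptotically optimal. Meier and Sögner [12] obtained $v\le2.32614$.

Recent work treats finite-$n$ computation [2], the exact optimality recursion [10], and low-dimensional truncations [8]. To my knowledge, $1.908$ has remained the best lower bound; it is the one quoted in [4, 10]. Improving the bounds is named as a challenge in [9], and [4] explains why truncation cannot practically go much further.

In particular, it was not known whether $v$ lies above or below $2$. This is the natural benchmark, being the limit of $\min_\nu n\mathbb EU_\nu$ in Moser's problem [13].

**Theorem.** $v\ge 2.2507$.

Thus $v>2$. Together with [12], the theorem shows that $v$ rounds to $2.3$, and it shortens the known interval from length $0.418$ to less than $0.076$. The exact value of $v$ is not determined here.

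**Method.** The starting point is the key idea of Gnedin's paper on the last record [6]. Multiplying a record value by the remaining time removes the horizon and leaves a one-dimensional homogeneous Markov process. For rank-dependent losses the same scaling removes the horizon, but the state remains infinite-dimensional [7].

The new step recovers one-dimensionality level by level. At level $h$ we retain only the *sum* of the rescaled past values below $h$. The levels interact through a single Lagrange multiplier. This gives a test function whose drift can be bounded uniformly over all histories.

Two standard tools are also used: verification by a submartingale, and the Poisson form of the asset-selling problem, which goes back to Karlin [11].

## 2. The test function

### Motivation

This subsection explains the construction and is not used in the proofs.

Observations form a unit Poisson process on $[0,1]\times(0,\infty)$. At time $t$, multiply all values by $1-t$. The rescaled past values form a multiset $\xi$. Write
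$$N(x)=\#\{z\in\xi:z<x\},\qquad \Sigma(h)=\sum_{z\in\xi,\ z\le h}z .$$
Accepting the rescaled value $x$ gives expected rank $1+x+N(x)$.

Consider a rule with a deterministic increasing threshold. Let $\sigma(h)$ be the probability that its threshold exceeds $h$ when it stops. The rule uses time $\int_0^\infty-\log\sigma(h)\,h^{-2}dh$, which must be at most $1$. The expected number of points of $\xi$ below its choice is $\int_0^\infty\sigma\Sigma\,h^{-2}dh$.

After introducing a multiplier $\lambda$ for the time constraint, we can minimise over $\sigma(h)$ separately for each $h$. We add to $\Sigma$ a deterministic function $Z$, which stands in for the observations still to come.

### Definitions

For $h>0$ define
$$Z(h)=0.4h^2+0.2h+0.3-0.6\,h\log(h/2),$$
$$\zeta(h)=0.4h+0.2\log(h/2)-0.3/h-0.3\log^2(h/2),$$
$$Q(h)=Z(h)-hZ'(h)=-0.4h^2+0.6h+0.3 .$$
Then $\zeta'=Z/h^2$ and $(-Z/h)'=Q/h^2$. Also
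$$Z(2/s)=1.6\,s^{-2}(1+\rho(s)),\qquad \rho(s)=\tfrac14s+\tfrac3{16}s^2+\tfrac34s\log s. \tag{1}$$
Dropping the quadratic term and minimising gives $\rho\ge-\frac34e^{-4/3}>-\frac15$. Using this, $h\log(2/h)\le2/e$, and $\log(h/2)\le h/2-1$, we obtain
$$0.32h^2\le Z\le0.4h^2+0.2h+0.75,\qquad Z\ge\tfrac87h,\qquad Z'>0,\qquad Q\le0.525. \tag{2}$$
For the linear bound, note that $Z/h\ge0.8+0.1h+0.3/h\ge0.8+2\sqrt{0.03}$.

For $\lambda>0$ and real $z$, let
$$F(\lambda,z)=\min_{0<\sigma\le1}(\sigma z-\lambda\log\sigma)=
\begin{cases}z,&z\le\lambda,\\ \lambda+\lambda\log(z/\lambda),&z>\lambda.\end{cases}$$
This function is $C^1$, concave, and homogeneous of degree one.

A *state* is a finite multiset $\xi$ of positive numbers. Define $N$ and $\Sigma$ as above, and put
$$Y=Z+\Sigma,\qquad K(\xi)=\sum_{z\in\xi}\frac1{1+z}.$$
For $\lambda\ge1$ set
$$G(\lambda,\xi)=\zeta(\delta)+\int_\delta^\infty F(\lambda,Y(h))\frac{dh}{h^2}-\lambda,\qquad W(\xi)=\sup_{\lambda\ge1}G(\lambda,\xi).$$
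Here $\delta\in(0,\frac12]$ is smaller than every point of $\xi$. Its choice does not matter, because $Y=Z<1$ on $(0,\delta]$.

### Three estimates

Define
$$\kappa(x,h)=x-Z(h)\log\bigl(1+x/Z(h)\bigr)\ge0,\qquad q(b)=\tfrac12b^2-0.15\min(b,2)^2-0.9 .$$
For $w>-\pi^2$ let
$$\Gamma(w)=1+\sum_{k\ge1}\frac{2w}{w+k^2\pi^2}.$$
Thus $\Gamma(\omega^2)=\omega\coth\omega$ and $\Gamma(-\omega^2)=\omega\cot\omega$. The series shows that $\Gamma$ is increasing and concave. Finally, put $a=0.1786$.

**Lemma 1.**

(i) For $0<b\le h$,
$$\int_b^h\kappa(x,h)\,dx\le0.6(h-1)+0.15(2-h)_+^2-0.15\min(b,2)^2 .$$

(ii) For $b>0$ and $y=\log(b/2)$,
$$\ell(b):=\frac b{10}+0.3y^2-0.2y-1+\frac{0.7-0.3(2-b)_++0.4\,\Gamma\bigl(\tfrac52q(b)\bigr)}{b}\ \ge\ -a .$$

(iii) $W(\varnothing)\ge1.4293$.

These elementary estimates are proved in Section 5.

## 3. The drift inequality

Write $\xi+x$ for $\xi$ with the point $x$ added, and $c\xi$ for $\xi$ with all points multiplied by $c$. Let
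$$\mathcal DW(\xi)=\liminf_{c\uparrow1}\frac{W(c\xi)-W(\xi)}{1-c}.$$

**Lemma 2.** Fix a state $\xi$ and write $K=K(\xi)$. The supremum defining $W(\xi)$ is attained at some $\lambda\in(1,9(1+K))$. With $\sigma(h)=\min(1,\lambda/Y(h))$,
$$\int_0^\infty-\log\sigma(h)\,\frac{dh}{h^2}=1. \tag{3}$$
Moreover, the following hold for all $b,x>0$.

(a) We have $0<W(\xi)\le10(1+K)$ and
$$bW(\xi)\le b\zeta(b)+\int_0^bN(z)\,dz+\lambda-b\int_0^b(1-\sigma)Y\frac{dh}{h^2}.$$

(b) We have
$$W(\xi+x)-W(\xi)\ge d(x):=\int_x^\infty\sigma(h)\bigl(x-\kappa(x,h)\bigr)\frac{dh}{h^2},$$
and $0\le d(x)\le\min\{1,\,10(1+K)/x^2\}$.

(c) The function $c\mapsto W(c\xi)$ is locally Lipschitz on $(0,\infty)$, and
$$\mathcal DW(\xi)\ge\lambda-\frac{Z(b)}b-\int_0^b(1-\sigma)Q\frac{dh}{h^2}+\int_b^\infty\sigma Q\frac{dh}{h^2}.$$

*Proof.* The function $G(\cdot,\xi)$ is concave, with continuous derivative
$$\int_0^\infty\log^+(Y/\lambda)\,h^{-2}dh-1.$$
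At $\lambda=1$ this is at least $2\sqrt{0.32}-1>0$.

Since $\Sigma(h)\le Kh(1+h)$, (2) gives $Y\le(1+K)(1+h)^2$. So at $\lambda=9(1+K)$ the derivative is at most $2\log\frac32-1<0$. There is therefore an interior maximiser, and it satisfies (3). Below, take $\delta<\min(b,x)$.

(a) By (3), $W(\xi)=\zeta(\delta)+\int_\delta^\infty\sigma Yh^{-2}dh$. On $(b,\infty)$ use $\sigma Y\le\lambda$. On $(\delta,b)$ write $\sigma Y=Z+\Sigma-(1-\sigma)Y$, and use
$$b\int_0^b\Sigma\,\frac{dh}{h^2}=\sum_{z\in\xi}(b-z)_+=\int_0^bN(z)\,dz .$$
This gives the displayed inequality.

Taking $b=1$ gives $W\le K+\lambda\le10(1+K)$, since $\zeta(1)<0$ and $(1-z)_+\le1/(1+z)$. Also $W(\xi)\ge W(\varnothing)>0$, since $F$ increases in its second argument.

(b) Keep $\lambda$ fixed. Adding $x$ increases $Y(h)$ by $x$ for $h\ge x$. For $z\ge0$,
$$\partial_2F(\lambda,Y+z)=\min\Bigl(1,\frac{\lambda}{Y+z}\Bigr)\ge\sigma\frac Y{Y+z}\ge\sigma\frac Z{Z+z}.$$
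Integrating over $z\in[0,x]$ and then over $h$ gives the first claim. The bounds on $d$ follow from $0\le x-\kappa\le x$ and $\sigma\le\min\{1,\lambda/(0.32h^2)\}$.

(c) By homogeneity and a change of variable, whenever $c\lambda'\ge1$ and $\delta$ is small enough,
$$G(c\lambda',c\xi)=\zeta(c\delta)+\int_\delta^\infty F\Bigl(\lambda',\frac{Z(ch)}c+\Sigma(h)\Bigr)\frac{dh}{h^2}-c\lambda' .$$
The right side is $C^1$ in $(c,\lambda')$. Indeed, the derivatives of the integrand are $O(h^{-2}\log h)$ at infinity, locally uniformly. For $c$ in a compact set the maximisers are bounded, so $W(c\xi)$ is locally Lipschitz.

For $c$ near $1$ we have $W(c\xi)\ge G(c\lambda,c\xi)$, with equality at $c=1$. Differentiating gives
$$\mathcal DW(\xi)\ge\lambda-Z(\delta)/\delta+\int_\delta^\infty\sigma Q\,h^{-2}dh .$$
Now use $(-Z/h)'=Q/h^2$, and $\sigma=1$ on $(0,\delta]$. ∎

The next proposition is the main step. Its three terms account for the passage of time, acceptance below a threshold $b$, and rejection above it.

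**Proposition 3.** For every state $\xi$ and every $b\ge0$,
$$\mathcal A:=\mathcal DW(\xi)+\int_0^b\bigl(x+N(x)-W(\xi)+a\bigr)dx+\int_b^\infty d(x)\,dx\ \ge0 .$$

*Proof.* By continuity we may assume $b>0$. Write $q=q(b)$. By Fubini's theorem and Lemma 1(i),
$$\int_b^\infty\sigma Q\frac{dh}{h^2}+\int_b^\infty d(x)\,dx\ge\int_b^\infty\sigma\Bigl(\frac{h^2}{10}-q-0.15(2-h)_+^2\Bigr)\frac{dh}{h^2}.$$
Combine this with Lemma 2(a) and (c). The terms $\pm\lambda$ cancel. Using $\sigma\le1$, we get
$$\mathcal A\ge ab+\frac{b^2}2-b\zeta(b)-\frac{Z(b)}b-0.15\int_b^\infty(2-h)_+^2\frac{dh}{h^2}+\mathcal I, \tag{4}$$
where
$$\mathcal I=\int_0^b(1-\sigma)(bY-Q)\frac{dh}{h^2}+\int_b^\infty\sigma\Bigl(\frac{h^2}{10}-q\Bigr)\frac{dh}{h^2}.$$

We now bound $\mathcal I$ independently of the state. Put
$$r=2\Gamma(5q/2),\qquad \mu=r^2/10-q.$$
Since $5q/2>-9/4>-\pi^2/4$, the formulas for $\Gamma$ give $r>0$, $\mu>0$ and
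$$\int_r^\infty\log\Bigl(\frac{h^2/10-q}{\mu}\Bigr)\frac{dh}{h^2}=\int_r^\infty\frac{2\,dh}{h^2-10q}=1. \tag{5}$$
The first equality is integration by parts.

Add to $\mathcal I$ the quantity $-\mu\int_0^\infty\log\sigma\,h^{-2}dh-\mu$, which is zero by (3). On $(0,b)$ the resulting integrand is at least
$$(1-\sigma)(bY+\mu-Q)h^{-2}.$$
This is nonnegative. Indeed, $Q\le0.525$, and $\sigma<1$ implies $Y>\lambda>1$. If $b\ge1$, then $bY>1$ at such points. If $b<1$, then $\mu\ge-q>0.55$. Hence
$$\mathcal I\ge\int_b^\infty F\Bigl(\mu,\frac{h^2}{10}-q\Bigr)\frac{dh}{h^2}-\mu .$$

With $q$ and $\mu$ held fixed, consider
$$\Psi(z)=\frac z{10}+\frac qz+\int_z^\infty F\Bigl(\mu,\frac{h^2}{10}-q\Bigr)\frac{dh}{h^2}.$$
Its derivative is nonnegative and vanishes on $(0,r]$. Thus $\Psi(b)\ge\Psi(r)$, and (5) gives $\Psi(r)=r/5+\mu$. Therefore
$$\mathcal I\ge r/5-b/10-q/b. \tag{6}$$

Let $y=\log(b/2)$. Direct calculation gives
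$$\frac{b^2}2-b\zeta(b)=\frac{b^2}{10}+b(0.3y^2-0.2y)+0.3$$
and
$$-\frac{Z(b)}b-\frac b{10}-\frac qb-0.15\int_b^\infty(2-h)_+^2\frac{dh}{h^2}=
\begin{cases}0.4-b-0.3(2-b),&b\le2,\\ 0.4-b+0.6(y-1+e^{-y}),&b\ge2.\end{cases}$$
Since $y-1+e^{-y}\ge0$, (4) and (6) yield $\mathcal A\ge b\,(a+\ell(b))$. This is nonnegative by Lemma 1(ii). ∎

## 4. Proof of the theorem

We show that $v\ge1+W(\varnothing)-a$. By Lemma 1(iii), the right side is at least $2.2507$.

**The optimal discrete rule.** Let $I_k=\#\{j<k:U_j<U_k\}$. Accepting $U_k$ has conditional expected rank $1+I_k+(n-k)U_k$, which is nondecreasing in $U_k$. The optimal cost of continuing is nonincreasing in $U_k$, because raising a rejected value cannot raise the rank of a later choice. Backward induction therefore gives an optimal rule
$$\nu=\min\{k:U_k\le p_k\},\qquad p_k=p_k(U_1,\dots,U_{k-1})\in[0,1],\quad p_n=1 .$$

We need a crude bound on $\mathbb EU_\nu$; compare [9]. In terms of order statistics,
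$$nU_\nu\le2R_\nu+\sum_k(nU_{(k)}-2k)_+.$$
For $x\ge2k$, Chernoff's bound gives $\mathbb P(nU_{(k)}>x)\le e^{-x/8}$. Hence
$$n\mathbb EU_\nu\le\tfrac{14}3+8\sum_{k\ge1}e^{-k/4}\le37. \tag{7}$$

**Embedding.** Fix $\varepsilon\in(0,\frac12)$, and put $t_0=1-\varepsilon$ and $L=n/(1-2\varepsilon)$. Extend $(U_k)$ to an infinite i.i.d. sequence. Let $T_1<T_2<\cdots$ be the points of an independent Poisson process of rate $L$. Put $\tau=T_\nu$, and for $t\le t_0$ define
$$\xi_t=\{(1-t)LU_k:T_k\le t\},\qquad
J_t=\begin{cases}W(\xi_t)-a,&t<\tau,\\ I_\nu+(1-\tau)LU_\nu,&t\ge\tau.\end{cases}$$
Before $\tau$ the state has fewer than $n$ points, so $0<W(\xi_t)\le10n$. Thus $J$ is bounded and has at most $n$ jumps. By Lemma 2(c) it is absolutely continuous between jumps.

Rescaled values $x\in(0,(1-t)L)$ arrive at rate $dx\,dt/(1-t)$. If $k-1$ observations have been rejected, the next is accepted when $x\le b_t:=(1-t)Lp_k$. Write $N_t$ and $d_t$ for the functions attached to $\xi_t$. The compensation formula gives
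$$\begin{aligned}\mathbb EJ_{t_0}-J_0=\mathbb E\int_0^{\tau\wedge t_0}\Bigl[\mathcal DW(\xi_t)&+\int_0^{b_t}\bigl(x+N_t(x)-W(\xi_t)+a\bigr)dx\\&+\int_{b_t}^{(1-t)L}\bigl(W(\xi_t+x)-W(\xi_t)\bigr)dx\Bigr]\frac{dt}{1-t}.\end{aligned}$$
By Lemma 2(b) and Proposition 3, the bracket is at least
$$-\int_{(1-t)L}^\infty d_t(x)\,dx\ge-\frac{10(1+K(\xi_t))}{\varepsilon L}.$$
Also
$$\mathbb EK(\xi_t)=t\int_0^L\frac{dz}{1+(1-t)z}\le\varepsilon^{-1}\log(1+L).$$
So, as $n\to\infty$ with $\varepsilon$ fixed,
$$\mathbb EJ_{t_0}\ge W(\varnothing)-a-o(1). \tag{8}$$

**Comparison with $v_n$.** The variable $LT_k$ is a sum of $k$ unit exponentials. For $k\le n$, therefore,
$$\mathbb E(L-LT_k)_+\le(n-k)+\mathbb E(L-LT_n)_+\le(n-k)+(L-n)+\sqrt n .$$
The arrival times are independent of $(\nu,U_\nu,I_\nu)$, and $v_n-1=\mathbb E[I_\nu+(n-\nu)U_\nu]$. With (7), this gives
$$\mathbb EJ_{t_0}\le v_n-1+37\Bigl(\frac{2\varepsilon}{1-2\varepsilon}+n^{-1/2}\Bigr)+10n\,\mathbb P(T_n>t_0).$$
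The last probability is exponentially small in $n$, because $Lt_0/n$ is a constant greater than $1$. Combine this with (8), let $n\to\infty$, and then let $\varepsilon\downarrow0$. The result is $v\ge1+W(\varnothing)-a$. ∎

## 5. Proof of Lemma 1

For $u>-1$ write
$$u-\log(1+u)=u^2P(u),\qquad P(u)=\int_0^1\frac{t\,dt}{1+tu}.$$
The function $P$ is convex. Its reciprocal is concave, being a multiple of a weighted harmonic mean of positive affine functions.

### Part (i)

We have $1/P(0)=2$ and $1/P(7/8)=3.107\ldots$. By concavity, $1/P(u)\ge2+1.26u$ on $[0,7/8]$. For $x\le h$, (2) gives $x/Z(h)\le7/8$. Hence
$$\kappa(x,h)\le\frac{x^2}{2Z(h)+1.26x}\le0.3x. \tag{9}$$
This proves (i) for $h\le2$, where its right side equals $0.15(h^2-b^2)$.

For $h>2$, by (9) and $\kappa\ge0$, it suffices to prove
$$\int_2^h\kappa(x,h)\,dx\le0.6(h-2). \tag{10}$$
Let $m_1=(h+2)/2$ and $m_2=(h^2+2h+4)/3$ be the first two moments of the uniform law on $[2,h]$. Apply Jensen's inequality to the concave function $x/(2Z(h)+1.26x)$, with weight $x\,dx$. It gives
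$$\int_2^h\kappa(x,h)\,dx\le\frac{(h-2)\,m_2}{2Z(h)+1.26\,m_2/m_1}.$$
So (10) follows if
$$D(h):=2Z(h)+0.84\Bigl(h+\frac4{h+2}\Bigr)-\frac59(h^2+2h+4)\ge0 .$$

For $z\ge\frac12$ we have $z\log z\le z-1+\frac23(z-1)^2$. Indeed,
$$\frac{z\log z-z+1}{(z-1)^2}=\int_0^1\frac{(1-t)\,dt}{1+t(z-1)}$$
is decreasing, and equals $2-2\log2<\frac23$ at $z=\frac12$.

Write $h=4+t$ and take $z=h/4$. Then $h\log(h/2)\le h\log2+t+t^2/6$. By convexity, also $4/(h+2)\ge\frac23-\frac t9$. Substitution gives
$$D(h)\ge(0.03733\ldots)-(0.04066\ldots)\,t+\tfrac2{45}t^2\ge0.037-0.041|t|+0.044t^2>0 .$$

### Part (ii)

Put $w=\frac52q(b)$. For $b\le2$ we have $w=\frac78b^2-\frac94\in(-\frac94,\frac54]$. For $b\ge2$ we have $w=\frac54b^2-\frac{15}4\ge\frac54$. We use the values
$$\Gamma(-\tfrac94)>0.106,\quad\Gamma(0)=1,\quad\Gamma(\tfrac54)>1.3856,\quad\Gamma(4)>2.074,\quad\Gamma(16)>4 .$$
Since $\Gamma$ is concave and increasing, they give the affine minorants in the table below.

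Substituting each minorant, with $b=2e^y$, gives
$$\ell(b)\ge f(y):=Ae^y+Be^{-y}-C+0.3y^2-0.2y$$
on the corresponding range. Since $f''\ge0.6+2\sqrt{AB}$ everywhere, Taylor's theorem at $0$ yields
$$f(y)\ge A+B-C-\frac{(A-B-0.2)^2}{1.2+4\sqrt{AB}}. \tag{11}$$

| Range of $w$ | Minorant of $\Gamma$ | $A$ | $B$ | $C$ | Right side of (11) exceeds |
|---|---|---|---|---|---|
| $[-9/4,\,0]$ | $1+0.4w$ | $0.48$ | $0.07$ | $0.7$ | $-0.1729$ |
| $[0,\,5/4]$ | $1+0.308w$ | $0.4156$ | $0.1114$ | $0.7$ | $-0.1783$ |
| $[5/4,\,4]$ | $1.073+0.25w$ | $0.45$ | $0.3771$ | $1$ | $-0.17858$ |
| $[4,\,16]$ | $1.43+0.16w$ | $0.36$ | $0.516$ | $1$ | $-0.1674$ |
| $[16,\,\infty)$ | $4$ | $0.2$ | $1.15$ | $1$ | $-0.0742$ |

Every entry in the last column exceeds $-a=-0.1786$.

### Part (iii)

Take $\lambda=1.7$. The function $Z$ is increasing and $Z(10/7)=1.690\ldots<\lambda$, so $F(\lambda,Z)=Z$ for $h\le10/7$. For larger $h$ use $F(\lambda,Z)\ge\lambda+\lambda\log(Z/\lambda)$, and substitute $s=2/h$. This gives
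$$W(\varnothing)\ge\zeta(10/7)+1.7\Bigl(\frac S2-0.3\Bigr),\qquad S=\int_0^{1.4}\log\frac{Z(2/s)}{1.7}\,ds. \tag{12}$$

*The interval $[0,1]$.* Here $-\frac15\le\rho\le\frac12$. We have $P(-\frac15)<0.579$ and $P(\frac12)<0.379$. By convexity, $P(u)\le0.525-0.29u$ between these points. Hence
$$\log(1+\rho)\ge\rho-0.525\rho^2+0.29\rho^3 .$$
Using $\int_0^1s^j\log^ks\,ds=(-1)^kk!/(j+1)^{k+1}$, we find
$$\int_0^1\rho=0,\qquad\int_0^1\rho^2=\frac{259}{7680},\qquad\int_0^1\rho^3=\frac{-\frac{13}2+\frac{1872}{125}+9+\frac{27}7}{4096}>0.0052 .$$
By (1), therefore,
$$\int_0^1\log Z(2/s)\,ds\ge\log1.6+2-0.0162 .$$

*The interval $[1,1.4]$.* The derivative of $\log Z(2/s)$ is
$$-\frac54\cdot\frac{Z'(2/s)}{1+\rho(s)}.$$
On this interval $\rho$ increases. Also $Z'(2/s)$ is positive and decreasing, because $Z''(h)=0.8-0.6/h>0$ there. So $\log Z(2/s)$ is convex, and the midpoint rule gives a lower bound:
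$$\int_1^{1.4}\log Z(2/s)\,ds\ge0.2\log\bigl(Z(2/1.1)\,Z(2/1.3)\bigr)>0.2\log(2.08992\cdot1.79661)>0.2646 .$$

Together these give
$$S>\log1.6+2-0.0162+0.2646-1.4\log1.7>1.9755 .$$
Finally, $\zeta(10/7)>0.26016$. So (12) gives
$$W(\varnothing)>0.26016+1.7\cdot0.68775>1.4293 .$$
This completes the proof of Lemma 1, and hence of the theorem. ∎
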